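\documentclass{article}
\usepackage[title]{appendix}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sym}{\mathrm{Sym}}
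\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\bs}{\backslash}

\title{A Unirational Moduli Space of O'Grady Tenfolds\\ and Periods of Nodal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a family of surfaces of general type with an involution, over a rational base, whose anti-invariant periods dominate the $21$-dimensional arithmetic quotient attached to the lattice $U^2\oplus E_8(-1)^2\oplus A_3(-1)$. It follows that the moduli space of polarized hyper-K\"ahler manifolds of OG10 type, of degree $12$ and divisibility $3$, is unirational. This settles the first case of a conjecture of Gritsenko, Hulek and Sankaran (\cite{GHS}). Our surfaces are double covers of complete intersections of type $(2,2,3)$ with $24$ nodes. Each of these is tangent along a curve to a $K3$ surface with $12$ nodes, and we control the differential of the period map by a computation on that $K3$ surface.
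\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section: introduction}
A basic problem in the theory of periods is to decide which locally symmetric varieties are parametrized by explicit families of algebraic varieties. Yu and Zheng (\cite{YZ}) obtained many such parametrizations from eigenspaces of finite groups acting on cubic fourfolds. The period domains that arise there all lie in the $20$-dimensional period domain of cubic fourfolds. In this paper we use an eigenspace of an involution to parametrize a larger arithmetic quotient, in which the periods of cubic fourfolds form a divisor.

Consider the lattices
\begin{equation*}
\Lambda_n=U^2\oplus E_8(-1)^2\oplus A_n(-1),\qquad n=1,2,3,
\end{equation*}
and their type IV arithmetic quotients, of dimensions $19$, $20$ and $21$. The first quotient is the period space of sextic double planes, and the second is that of cubic fourfolds (\cite{Voi}). Both are therefore unirational. The third, denoted by $\Gamma\bs\D$, is birational to the moduli space $\M$ of polarized hyper-K\"ahler manifolds of OG10 type with degree $12$ and divisibility $3$.

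Gritsenko, Hulek and Sankaran (\cite{GHS}) singled out this series. They conjectured that the OG10 moduli spaces of divisibility $3$ and degrees $12$, $30$, $48$ are unirational. All but finitely many OG10 moduli spaces are of general type (\cite{GHS}, \cite{BBBF}). To our knowledge none was known to be unirational, see the survey in \cite{BNS} (appendix A). The usual sources of Hodge structures of $K3$ type cannot give a parametrization. Indeed, $K3$ surfaces, cubic fourfolds and Gushel--Mukai fourfolds have transcendental rank at most $22$, while rank $23$ is needed here.

Our family is as follows. Let $B=\CC^5$ carry a nondegenerate symmetric bilinear form. On the space $B\oplus B$ of pairs $(p,q)$ there are three quadratic forms
\begin{equation*}
Q_0=p\cdot q,\qquad Q_1=p\cdot p,\qquad Q_2=q\cdot q .
\end{equation*}
Take a $6$-dimensional subspace $V\subset B\oplus B$ on which $Q_0$ has rank $3$. A vector $s\in\CC^2\otimes\CC^4$ determines a cubic form $C_s$ on $V$ (see section \ref{subsection: construction}). For $a_1,a_2\in\CC$ and $\ell\in V^*$, define
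\begin{equation}
\label{equation: S}
S=\{Q_1+a_1Q_0=Q_2+a_2Q_0=C_s+\ell Q_0=0\}\subset\PP V\cong\PP^5 .
\end{equation}
Let $X$ be the normalization of the double cover $\omega^2=Q_0$ of $S$, with covering involution $\iota$. The data $(V,s,a_1,a_2,\ell)$ form a rational variety $\F$ of dimension $34$. Let $L_X$ be the anti-invariant part of $H^2(X,\ZZ)/\text{torsion}$, with one half of the intersection form.

\begin{thm}[Main Theorem 1]
\label{theorem: main1}
There is a dense Zariski-open subset $\F^\circ\subset\F$ over which the following hold.
\begin{enumerate}[(i)]
\item The singularities of $S$ are $24$ nodes. The surface $X$ is smooth with ample canonical class, $K_X^2=24$, $p_g(X)=7$ and $b_1(X)=0$. The fixed points of $\iota$ are the $24$ points over the nodes.
\item The lattice $L_X$ is unimodular, with Hodge numbers $(1,22,1)$. It contains an algebraic class $\delta$ of square $-4$, canonical up to sign, and $\Lambda_X=\delta^\perp$ is isomorphic to $\Lambda_3$.
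\item The Hodge structure on $\Lambda_X$ defines a dominant morphism $\Prd\colon\F^\circ\longrightarrow\Gamma\bs\D$.
\end{enumerate}
\end{thm}

Together with the Torelli theorem for hyper-K\"ahler manifolds, this gives:

\begin{thm}[Main Theorem 2]
\label{theorem: main2}
The moduli space $\M$ of polarized manifolds of OG10 type with degree $12$ and divisibility $3$ is unirational. The primitive second cohomology of a general member of $\M$ is Hodge isometric to $\Lambda_X$, for some surface $X$ in the family above.
\end{thm}

We realize the Hodge structures of the tenfolds, but we do not construct projective models of the tenfolds themselves. We also do not treat the degrees $30$ and $48$ of the conjecture.

The closest earlier constructions are those of Huybrechts (\cite{Huy}) and of Bernardara et al.\ (\cite{BFK}). They study surfaces with an even set of nodes whose double cover has anti-invariant cohomology of $K3$ type. Their main examples are discriminants of conic bundles birational to cubic or Gushel--Mukai fourfolds, and so have transcendental rank at most $22$. Two classical ideas enter our proof. Contact between surfaces produces even sets of nodes (\cite{Cat81}). The failure of infinitesimal Torelli for a $2$-form is governed by its curve of zeros, as in the study of surfaces with $p_g=1$ (\cite{Cat80}).

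\vspace{2ex}
\noindent\textbf{Structure of the Paper}:
In section \ref{section: K3} we study the $K3$ surface cut out on $\PP V$ by $Q_0,Q_1,Q_2$, and compute two cohomology groups of twists of its tangent sheaf. In section \ref{section: review} we recall the Torelli theorem for O'Grady tenfolds. In section \ref{section: surfaces} we construct $S$ and $X$ and determine their lattices. In section \ref{section: period map} we prove that the period map is dominant. In section \ref{section: related} we compare our family with known ones. The appendix contains a topological fact about involutions.

\vspace{2ex}
\noindent\textbf{Convention}: We work over $\CC$. A \emph{node} is an ordinary double point of a surface. A \emph{general} point is one in a suitable dense Zariski-open subset. The space $\PP V$ consists of the lines in $V$.

\vspace{2ex}
\noindent\textbf{Notation}:
\begin{itemize}
\setlength{\itemsep}{0pt}
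\item[] $B$, $\Delta$: vector and spin representations of $\mathrm{Spin}(5)$
\item[] $V$, $R$: a $6$-dimensional subspace of $B\oplus B$, and the radical of $Q_0|_V$
\item[] $\fn$: the net spanned by $Q_0,Q_1,Q_2$ on $V$
\item[] $Y$, $Y^\circ$, $\widehat Y$: base locus of $\fn$, its smooth locus, its minimal resolution
\item[] $W$: the intersection of two quadrics which contains $Y$ and $S$
\item[] $Z$, $\widetilde Z$: curve of contact of $Y$ and $S$, and its preimage in $X$
\item[] $\V$, $\F$: parameter spaces for $Y$ and for $S$
\item[] $\D$, $\Gamma$: period domain and arithmetic group of $\Lambda_3$
\end{itemize}

\section{General Setup: \texorpdfstring{$K3$}{K3} Surfaces with Twelve Nodes}
\label{section: K3}
\subsection{Isotropic Pairs}
Orthogonality and isotropy in $B\oplus B$ always refer to $Q_0$. In $\PP(B\oplus B)=\PP^9$, let
\begin{equation*}
\cQ=\{Q_0=0\},\qquad \N=\{Q_0=Q_1=Q_2=0\},\qquad \Sigma=\{p\wedge q=0\}.
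\end{equation*}
So $\Sigma$ is the Segre variety $\PP^1\times\PP^4$. The intersection $\Sigma_0=\Sigma\cap\N$ is the product of $\PP^1$ with a quadric threefold. It has dimension $4$ and degree $8$.

\begin{lem}
\label{lemma: N}
The variety $\N$ has dimension $6$ and is smooth away from $\Sigma_0$. Along $\Sigma_0$ it is locally the product of $\Sigma_0$ with a node, and the coordinates of $p\wedge q$ generate the ideal of $\Sigma_0$ in $\N$.
\end{lem}
\begin{proof}
The gradients of the three quadrics are $(q,p)$, $(2p,0)$ and $(0,2q)$. They are independent when $p$ and $q$ are. Near a point of $\Sigma_0$ we may assume $p\neq0$. On $\N$ the vector $p$ is isotropic in $B$, and $q\in p^\perp$. Choose locally a complement of $\CC p$ in $p^\perp$, and write $q=tp+m$ accordingly. The remaining equation $m\cdot m=0$ is nondegenerate in three variables, and $p\wedge q=p\wedge m$.
\end{proof}

Let $\Delta$ be the $4$-dimensional spin representation, with its symplectic form. We use the standard identifications
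\begin{equation*}
\wedge^2B=\mathfrak{so}(B)=\mathfrak{sp}(\Delta)=\Sym^2\Delta .
\end{equation*}
The highest weight vectors are the generators of $\wedge^2$ of isotropic planes on one side, and the squares $\psi^2$ on the other. Thus the isotropic planes of $B$ are parametrized by $\PP\Delta$. We write $B_\psi$ for the plane with $\wedge^2B_\psi=\CC\psi^2$.

Let $\V$ be the variety of $6$-dimensional subspaces $V\subset B\oplus B$ on which $Q_0$ has rank $3$. The radical $R$ of $Q_0|_V$ is an isotropic $3$-space, and $V/R$ is a nondegenerate hyperplane in the $4$-dimensional quadratic space $R^\perp/R$. Hence $\V$ is Zariski-open in the projectivization of a vector bundle of rank $4$ over the isotropic Grassmannian $\mathrm{OG}(3,10)$. It is rational of dimension $15+3=18$. By Witt's theorem it is a single orbit of $\SO(Q_0)$.

For $V\in\V$, let $Y=\PP V\cap\N$. For $\tau=(\tau_0,\tau_1)\in\CC^2$, define
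\begin{equation*}
b_\tau\colon V\longrightarrow B,\quad (p,q)\mapsto\tau_0p+\tau_1q,
\qquad
Q^\tau=b_\tau\cdot b_\tau=\tau_0^2Q_1+2\tau_0\tau_1Q_0+\tau_1^2Q_2\in\fn .
\end{equation*}

\begin{prop}
\label{proposition: Y}
Let $V\in\V$ be general.
\begin{enumerate}[(i)]
\item The scheme $Y$ is a complete intersection of three quadrics, whose singularities are $12$ nodes. Four of them form the transversal intersection $\PP R\cap\{Q_1=Q_2=0\}$. The other eight form $Y\cap\Sigma$.
\item The map $b_\tau$ is surjective for every $\tau\neq0$. Its kernel is spanned by a vector $n(\tau)$ whose coordinates are a basis of the binary quintics in $\tau$.
\item At each node exactly one member of $\PP\fn$ is singular. It is $Q_0$ at the first four nodes. The other nodes are $n(\tau^1),\dots,n(\tau^8)$ for distinct $\tau^i\in\PP^1$, and the singular member at $n(\tau^i)$ is $Q^{\tau^i}$.
\end{enumerate}
\end{prop}
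\begin{proof}
We use Kleiman's transversality theorem (\cite{Kle}) for $\SO(Q_0)$, which is transitive on $\cQ$ and on $\PP^9-\cQ$.

(i) The quadric $\PP V\cap\cQ$ has dimension $4$ and rank $3$, and its singular locus is the plane $\PP R$. For general $V$, its two strata are transversal in $\cQ$ to $\N-\Sigma_0$ and to $\Sigma_0$. So $\PP R$ misses $\Sigma_0$, and $Y$ is a smooth surface away from $\PP R\cup\Sigma_0$. The plane $\PP R$ meets $\N$ in the four points of a transversal intersection of two conics. The space $\PP V$ meets $\Sigma_0$ transversally in $\deg\Sigma_0=8$ points. At these twelve points, $Y$ is a slice of $\PP V\cap\cQ$ or of $\N$ transversal to the singular locus, so it has a node.

(ii) A vector $x\in B$ is orthogonal to the image of $b_\tau$ if and only if $(\tau_1x,\tau_0x)\in V^\perp$. So we need $\PP(V^\perp)\cap\Sigma=\varnothing$. The space $\PP(V^\perp)$ has dimension $3$ and meets $\cQ$ in the set $\PP R$. Since $\dim\PP R+\dim(\Sigma\cap\cQ)=6<8$ and $3+\dim\Sigma<9$, the intersection is empty for general $V$. We obtain an exact sequence on $\PP^1$:
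\begin{equation}
\label{equation: pencil}
0\longrightarrow\cO(-5)\stackrel{n}{\longrightarrow}V\otimes\cO\stackrel{b}{\longrightarrow}B\otimes\cO(1)\longrightarrow0 .
\end{equation}
Its dual shows that $V^*\cong H^0(\cO(5))$.

(iii) A node has embedding dimension $3$, so exactly one member of $\PP\fn$ is singular there. The quadric $Q_0$ is singular along $\PP R$. The set $\PP V\cap\Sigma$ is the rational normal curve $n(\PP^1)$, and $Q^\tau$ has vertex $n(\tau)$.
\end{proof}

\subsection{An Elliptic Fibration}
From now on $V$ is general. Choose coordinates $u,v,w$ on $V/R$ such that $Q_0|_V=v^2-uw$. Let $\widehat Y$ be the $K3$ surface resolving $Y$, and $H$ the hyperplane class. Let $E'$ and $E''$ be the sums of the exceptional curves over the four and the eight nodes, and put $E=E'+E''$.

The forms $u,v,w$ generate the ideal of the first four nodes in $Y$. By lemma \ref{lemma: N}, the coordinates of $p\wedge q$ generate the ideal of the other eight. So there are morphisms $\sigma\colon\widehat Y\longrightarrow\PP^1$ and $\psi\colon\widehat Y\longrightarrow\PP\Delta$ given by
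\begin{equation}
\label{equation: square roots}
(u:v:w)=(\sigma_1^2:\sigma_1\sigma_2:\sigma_2^2),\qquad [p\wedge q]=[\psi^2].
\end{equation}
The pullbacks $\sigma^*\cO(2)$ and $\psi^*\cO(2)$ have classes $H-E'$ and $2H-E''$. Let $A$ be the class of the pullback of $\cO(1,1)$ by $(\sigma,\psi)$. Then
\begin{equation*}
2A=3H-E,\qquad A^2=12,\qquad A\cdot H=12,
\end{equation*}
and $A$ has degree $1$ on each exceptional curve. Since $A$ is base point free and big, $h^0(\widehat Y,A)=8$.

Let $\cA$ be the restriction of $\cO(A)$ to $Y^\circ$. For $k\ge1$, the class $A+kE$ has negative degree on each exceptional curve. Hence every section of $\cA$ extends to a section of $\cO(A)$, and
\begin{equation}
\label{equation: eight sections}
h^0(Y^\circ,\cA)=8,\qquad \cA^{\otimes2}\cong\cO_{Y^\circ}(3).
\end{equation}

The fibers of $\sigma$ have genus one. The next proposition says that eight of their singular points are in general position. It is the main geometric input of the paper.

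\begin{prop}
\label{proposition: critical points}
For general $V$, there are eight critical points of $\sigma$ in $Y^\circ$ whose images under the Segre embedding $\PP^1\times\PP\Delta\subset\PP^7$ are linearly independent.
\end{prop}
\begin{proof}
Fix $R$. The isotropic $5$-spaces containing $R$ form two pencils, $\Pi_t$ $(t\in P)$ and $\Pi'_{t'}$ $(t'\in P')$, where $P$ and $P'$ are projective lines. They are the two rulings of the quadric surface $P\times P'\subset\PP(R^\perp/R)$. We label them so that the $\Pi_t$ lie in the same family as $B\oplus0$. Choosing $V$ with radical $R$ amounts to choosing a smooth plane section of this surface, that is, the graph of an isomorphism $\gamma\colon P'\longrightarrow P$. We identify the target of $\sigma$ with $P$. On $Y^\circ$, the scheme-theoretic fiber of $\sigma$ over $t=\gamma(t')$ is
\begin{equation}
\label{equation: fiber}
\{Q_1=Q_2=0\}\subset\PP(\Pi_t\cap\Pi'_{t'})\cong\PP^3 .
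\end{equation}

\emph{Step 1: four special members of the first pencil.} The graph of an endomorphism of $B$ is isotropic if and only if the endomorphism lies in $\mathfrak{so}(B)$. A general $R$ is the graph of the restriction of a general $\xi_0\in\mathfrak{so}(B)$ to a general $3$-space $R_0\subset B$. All but one of the $\Pi_t$ are then the graphs of $\xi_0+t\xi_1$, $t\in\CC$, where $\xi_1$ spans $\wedge^2(R_0^\perp)$.

The plane $R_0^\perp$ is nondegenerate. So $\xi_1$ has eigenvalues $\pm c,0,0,0$ on $B$ with $c\neq0$, and its eigenvalues on $\Delta$ are $\pm c/2$. Regard the elements of $\mathfrak{sp}(\Delta)$ as quadratic forms on $\Delta$. Then $\xi_1$ is nondegenerate and $\xi_0$ is general, so they can be diagonalized simultaneously. Hence $\xi_0+t\xi_1$ has a kernel on $\Delta$ for four distinct values $t_1,\dots,t_4$, and these kernels are spanned by a basis $\psi_1,\dots,\psi_4$ of $\Delta$.

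\emph{Step 2: each special member gives a critical point.} Put $\xi=\xi_0+t_j\xi_1$. It annihilates $\psi_j^2$, which spans $\wedge^2B_{\psi_j}$. So $\xi$ preserves the isotropic plane $B_{\psi_j}$ and has trace zero on it. Therefore $\xi^2$ acts on this plane as a scalar $\lambda$. Let $l_j\subset\PP\Pi_{t_j}$ be the line given by the graph of $\xi$ over $B_{\psi_j}$. On the graph of $\xi$ we have
\begin{equation*}
Q_1=p\cdot p,\qquad Q_2+\lambda Q_1=p\cdot(\lambda-\xi^2)p .
\end{equation*}
So $l_j\subset\N$, and the restriction of $Q_2+\lambda Q_1$ to $\Pi_{t_j}$ is singular along $l_j$.

We claim that $\xi|_{B_{\psi_j}}\neq0$ and $B_{\psi_j}\cap R_0=0$ when $R$ is general. The triples $([\psi],\xi,R_0)$ with $\xi\psi=0$ form an irreducible variety of dimension $3+6+6=15$. Both conditions are open on it. Both are nonempty, since the annihilator of $\psi$ in $\mathfrak{so}(B)$ acts on $B_\psi$ through all of $\mathfrak{sl}(B_\psi)$. The triples violating one of them thus form a set of dimension at most $14$, which cannot dominate $\mathrm{OG}(3,10)$. This proves the claim.

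By the second condition, $l_j$ misses $\PP R$ and projects isomorphically onto $\PP(\Pi_{t_j}/R)\cong P'$. By the first, $\xi$ has at most two eigenlines in $B_{\psi_j}$, so at most two points of $l_j$ lie on $\Sigma$. Let $y_j$ be the point of $l_j$ over $\gamma^{-1}(t_j)$. For general $\gamma$ it lies in $Y^\circ$, and
\begin{equation*}
\sigma(y_j)=t_j,\qquad\psi(y_j)=[\psi_j].
\end{equation*}
The two equations in \eqref{equation: fiber} have dependent differentials at $y_j$. So $y_j$ is a critical point of $\sigma$.

\emph{Step 3: independence.} The involution $(p,q)\mapsto(q,p)$ preserves $Q_0$, $\N$, $\Sigma$ and $[p\wedge q]$. Its determinant is $-1$, so it exchanges the two families of isotropic $5$-spaces. Steps 1 and 2 therefore apply to the second pencil too. They give points $t'_1,\dots,t'_4\in P'$, a basis $\psi'_1,\dots,\psi'_4$ of $\Delta$, and critical points $y'_j\in Y^\circ$ with $\sigma(y'_j)=\gamma(t'_j)$ and $\psi(y'_j)=[\psi'_j]$.

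The data $t_j,t'_j,\psi_j,\psi'_j$ depend only on $R$. Lift $t_j,t'_j$ to vectors in $\CC^2$, and $\gamma$ to a $2\times2$ matrix. The determinant of the eight vectors
\begin{equation*}
t_j\otimes\psi_j,\qquad\gamma(t'_j)\otimes\psi'_j\qquad(1\le j\le4)
\end{equation*}
in $\CC^2\otimes\Delta$ is a polynomial in $\gamma$. Evaluate it at a matrix of rank one whose kernel contains no $t'_j$ and whose image $I$ contains no $t_j$. Then the last four vectors are a basis of $I\otimes\Delta$, and the first four give a basis of $(\CC^2/I)\otimes\Delta$. So the polynomial is nonzero, and it does not vanish at a general $\gamma$.
\end{proof}

\subsection{Twisted Vector Fields}
Let $T_Y$ be the tangent sheaf of $Y$. It is the direct image of $T_{Y^\circ}$.

\begin{prop}
\label{proposition: cohomology}
For general $V$, we have $H^0(Y^\circ,T_{Y^\circ}\otimes\cA(-1))=0$ and $h^1(Y,T_Y(-1))=1$.
\end{prop}
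\begin{proof}
On $Y^\circ$ we have $\sigma^*T_{\PP^1}\cong\cO(1)$, so the differential of $\sigma$ is a map $d\sigma\colon T_{Y^\circ}\longrightarrow\cO(1)$. Its zeros are isolated. Indeed, a curve of zeros would lie in a fiber \eqref{equation: fiber}, and its closure would meet the hyperplane $\PP R$ of that $\PP^3$. But near a node in $\PP R$, the surface $Y$ is $\CC^2/\pm1$ with $(u,v,w)=(x^2,xy,y^2)$, and $\sigma=(x:y)$ has no critical point. Since the canonical bundle is trivial, we get an exact sequence
\begin{equation}
\label{equation: dsigma}
0\longrightarrow\cO_{Y^\circ}(-1)\longrightarrow T_{Y^\circ}\stackrel{d\sigma}{\longrightarrow}\cO_{Y^\circ}(1).
\end{equation}

Let $\theta$ be a section of $T_{Y^\circ}\otimes\cA(-1)$. Then $d\sigma(\theta)$ is a section of $\cA$ which vanishes at all critical points of $\sigma$. By proposition \ref{proposition: critical points} and \eqref{equation: eight sections}, evaluation at eight of these points is an isomorphism $H^0(Y^\circ,\cA)\cong\CC^8$. So $d\sigma(\theta)=0$, and $\theta$ comes from a section of $\cA(-2)$. The square of this line bundle is $\cO(-1)$, hence $\theta=0$. This proves the first statement. In the same way, \eqref{equation: dsigma} gives $H^0(Y,T_Y(-1))=0$, because a constant function which vanishes at a critical point is zero.

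For the second statement, consider the exact sequence
\begin{equation*}
0\longrightarrow T_Y\longrightarrow T_{\PP V}|_Y\longrightarrow\fn^*\otimes\cO_Y(2)\longrightarrow\bigoplus_{y\in\Sing Y}\CC_y\longrightarrow0 .
\end{equation*}
At a node $y$, the last map is evaluation at $y$ on the member $Q_y\in\fn$ which is singular there. Let $N'$ be the kernel of the last map. The Euler sequence and Serre duality give $H^0(T_{\PP V}(-1)|_Y)=V$ and $H^1(T_{\PP V}(-1)|_Y)=0$. Therefore
\begin{equation*}
h^1(T_Y(-1))=h^0(N'(-1))-6=(18-\rho)-6,
\end{equation*}
where $\rho$ is the dimension of the span of the twelve tensors $y\otimes Q_y\in V\otimes\fn$.

By proposition \ref{proposition: Y}, a linear relation among these tensors has the form
\begin{equation*}
\sum_{i=1}^8c_i\,n(\tau^i)\otimes Q^{\tau^i}+r\otimes Q_0=0,
\end{equation*}
where $r\in R$ is a combination of the first four nodes. The coefficients of $Q_1$ and $Q_2$ show that $\sum_ic_if(\tau^i)=0$ for every binary form $f$ of degree $7$ which is divisible by $\tau_0^2$ or by $\tau_1^2$. Such forms span all forms of degree $7$, and the eight points $\tau^i$ are distinct. So all $c_i$ vanish. The first four nodes span a plane, and thus satisfy exactly one relation. Hence $\rho=11$ and $h^1(T_Y(-1))=1$.
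\end{proof}

\section{Review: Period Map for O'Grady Tenfolds}
\label{section: review}
A hyper-K\"ahler manifold $M$ is of OG10 type if it is a deformation of the tenfold constructed in \cite{OG}. By \cite{Rap}, the Beauville--Bogomolov form makes $H^2(M,\ZZ)$ isomorphic to
\begin{equation*}
\widehat\Lambda=U^3\oplus E_8(-1)^2\oplus A_2(-1).
\end{equation*}
The degree of a primitive ample class $h$ is its square. Its divisibility is the positive generator of the ideal $(h,\widehat\Lambda)\subset\ZZ$. Let $\M$ be the moduli space of pairs $(M,h)$ of degree $12$ and divisibility $3$.

Let $\D$ be a component of $\PP\{x\in\Lambda_3\otimes\CC\mid(x,x)=0,\ (x,\overline x)>0\}$, and let $\Gamma$ be its stabilizer in $\Or(\Lambda_3)$. The quasi-projective variety $\Gamma\bs\D$ has dimension $21$. Its points are the isomorphism classes of polarized Hodge structures of $K3$ type on $\Lambda_3$.

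\begin{thm}[Verbitsky, Markman, Onorati, Gritsenko--Hulek--Sankaran]
\label{theorem: torelli}
For $(M,h)\in\M$, the lattice $h^\perp$ is isomorphic to $\Lambda_3$. The Hodge structure on $h^\perp$ identifies $\M$ with a dense Zariski-open subset of $\Gamma\bs\D$.
\end{thm}

This statement combines three results. The polarized Torelli theorem is in \cite{Ver} and \cite{Mar}. The monodromy group is $\Or^+(\widehat\Lambda)$ by \cite{Ono}. By \cite{GHS}, the classes $h$ form one orbit, $h^\perp\cong\Lambda_3$, and the stabilizer of $h$ is the subgroup of $\Gamma$ acting trivially on the discriminant group. That discriminant group is $\ZZ/4$, so this subgroup and $-1$ generate $\Gamma$.

\section{Surfaces with Twenty-four Nodes}
\label{section: surfaces}
\subsection{Construction}
\label{subsection: construction}
Let $s$ be a form of bidegree $(1,1)$ in $(\sigma,\psi)$. Then $s^2$ is linear in $(\sigma_1^2,\sigma_1\sigma_2,\sigma_2^2)$ and linear in $\psi^2$. Substituting $(u,v,w)$ and $p\wedge q$ as in \eqref{equation: square roots}, we obtain a cubic form $C_s$ on $V$. On $\widehat Y$ its divisor is $2\widehat Z+E$, where $\widehat Z\in|A|$ is the divisor of $s$.

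For general $s$, the curve $\widehat Z$ is smooth and irreducible, and meets each exceptional curve transversally in one point. Its image $Z\subset Y$ is a smooth curve of degree $12$ through the twelve nodes. Near each node we can write
\begin{equation}
\label{equation: local model}
Y=\CC^2_{x,y}/\pm1,\qquad Z=\text{image of }\{y=0\},
\end{equation}
and then $C_s|_Y$ is a unit times $y^2$.

We can choose $u,v,w$ algebraically over a dense Zariski-open subset of $\V$. Indeed, the conic $\{Q_0=0\}\subset\PP(V/R)$ has a rational parametrization by the pencil $\Pi_t$ above, whose parameter is an affine coordinate. This gives $Q_0|_V=c(v^2-uw)$, with $c$ a rational function on $\V$. The factor $c$ plays no role in the definition of $C_s$, and for a fixed $V$ we absorb it by rescaling $u,v,w$ and $s$. Let $\F$ be the space of data $(V,s,a_1,a_2,\ell)$ over this open subset. It is a vector bundle of rank $8+2+6$, hence a rational variety of dimension $34$.

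Let $S$ be given by \eqref{equation: S}, and let
\begin{equation*}
W=\{Q_1+a_1Q_0=Q_2+a_2Q_0=0\}\subset\PP V .
\end{equation*}
For general $a_1,a_2$, this is the base locus of a general pencil in $\fn$. It is a smooth threefold, by Bertini's theorem and proposition \ref{proposition: Y}. Both $Y$ and $S$ are divisors on $W$.

\begin{prop}
\label{proposition: nodes}
For a general point of $\F$, the singularities of $S$ are $24$ nodes, all on $Z-\Sing Y$. Near each of them the pair $(S,Z)$ has the form \eqref{equation: local model}. The divisor of $Q_0$ on $S$ is $2Z$, and $S$ and $Y$ have the same tangent plane at a general point of $Z$. As $\ell$ varies, the monodromy group on the nodes is the full symmetric group.
\end{prop}
\begin{proof}
Put $C=C_s+\ell Q_0$. The linear system on $W$ spanned by $C_s$ and $V^*Q_0$ has base set $Z$. So $S$ is smooth away from $Z$ by Bertini's theorem.

Along $Z-\Sing Y$ we have $dC=g\,dQ_0$ on $T_W$, where $g=g_s+\ell$ is a rational section of $\cO_Z(1)$ and $g_s$ does not depend on $\ell$. At a node of $Y$, extend $(x^2,xy,y^2)$ to local coordinates $(z_1,z_2,z_3)$ on $W$. Up to units, $Q_0$ is $z_1z_3-z_2^2$, and $C$ is $z_3$ modulo $Q_0$. So $S$ is smooth there. The curve $Z$ is the $z_1$-axis, on which $dQ_0$ has a simple zero. Hence $g$ has a simple pole at each node of $Y$, and it has $12+12=24$ zeros.

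The sections $g_s$ and $V^*$ span a base point free linear system of degree $24$ on $Z$. It maps $Z$ birationally onto its image, since $V^*$ already does. So for general $\ell$ the zeros of $g$ are simple. By the uniform position theorem (\cite{ACGH}, chapter III, \S1), their monodromy group is the full symmetric group.

Near a point of $Z-\Sing Y$, choose analytic coordinates on $W$ with $Q_0=z_3$ and $C|_Y=z_2^2$. Then
\begin{equation*}
C=z_2^2+z_3\widetilde g,\qquad\widetilde g|_Z=g .
\end{equation*}
Where $g\neq0$, the surface $S$ is smooth and tangent to $Y$, and $Q_0|_S$ vanishes doubly along $Z$. At a simple zero of $g$, we can take $z_1=-\widetilde g$ as the first coordinate. Then $S$ is the node $z_2^2=z_1z_3$, and $Z$ is the $z_1$-axis.
\end{proof}

Let $\pi\colon X\longrightarrow S$ be the normalization of the double cover $\omega^2=Q_0$, taken in the total space of $\cO_S(1)$. Near a smooth point of $S$, the form $Q_0$ is a square, so $\pi$ is \'etale. Near a node we have $Q_0=y^2$, so $\pi$ is the quotient map $\CC^2\longrightarrow\CC^2/\pm1$. Thus $X$ is smooth and connected, and $\iota$ has $24$ fixed points.

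By adjunction $K_S=\cO_S(1)$. So $K_X=\pi^*\cO_S(1)$, compatibly with $\iota$. In particular $K_X$ is ample and $K_X^2=24$. We regard $\omega$ as an anti-invariant holomorphic $2$-form on $X$. Its divisor is the smooth curve $\widetilde Z=\pi^{-1}(Z)$.

\subsection{Topology of the Double Cover}
The proof of the next lemma uses Beauville's binary code of even sets of nodes (\cite{Bea}).

\begin{lem}
\label{lemma: topology}
We have $H^1(X,\FF_2)=0$, $b_2(X)=70$ and $p_g(X)=7$. The anti-invariant part of $H^0(X,K_X)$ is $\CC\omega$.
\end{lem}
\begin{proof}
Let $S^\circ$ be the smooth locus of $S$, and $\widehat S$ the minimal resolution. The complete intersection $S$ is simply connected, and so is $\widehat S$. Hence $\pi_1(S^\circ)$ is normally generated by the local loops at the nodes, which have order at most $2$. Evaluation on these loops identifies $H^1(S^\circ,\FF_2)$ with a subspace of $\FF_2^{24}$. It consists of the sets of nodes whose exceptional curves have a sum divisible by $2$ in $H^2(\widehat S,\ZZ)$.

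Suppose such a set has $k$ elements, and write the sum as $2D$. Then $D^2=-k/2$ and $D\cdot K_{\widehat S}=0$, so $4$ divides $k$. By proposition \ref{proposition: nodes}, the subspace is invariant under all permutations. If it contained a vector of weight other than $0$ and $24$, then adding its image under a suitable transposition would give a vector of weight $2$. This is impossible, so $H^1(S^\circ,\FF_2)$ has dimension one.

The group $\pi_1(X)$ has index $2$ in $\pi_1(S^\circ)$. If $H^1(X,\FF_2)$ were nonzero, it would contain a nonzero $\iota$-invariant class. The kernel of this class would be a normal subgroup of index $4$ in $\pi_1(S^\circ)$. The quotient would be generated by involutions, hence isomorphic to $\FF_2^2$. This is a contradiction. So $H^1(X,\FF_2)=0$, and in particular $b_1(X)=0$.

The surface $\widehat S$ has $K^2=12$ and $\chi(\cO)=7$, so its Euler number is $72$. Thus $e(S^\circ)=24$ and $e(X)=2\cdot24+24=72$. It follows that $b_2(X)=70$ and $\chi(\cO_X)=(24+72)/12=8$. So $p_g(X)=7$. The invariant $2$-forms make up $H^0(S,K_S)=V^*$, of dimension $6$.
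\end{proof}

Part (i) of theorem \ref{theorem: main1} is now proved. By lemma \ref{lemma: topology} and proposition \ref{proposition: involution} in the appendix, $L_X$ is a unimodular lattice of rank $24$. Its Hodge numbers are $(1,22,1)$, so its signature is $(2,22)$.

\subsection{An Algebraic Class}
The next proposition completes the proof of part (ii) of theorem \ref{theorem: main1}.

\begin{prop}
\label{proposition: lattice}
The two rulings of the quadric surface $\{\omega^2=Q_0\}\subset\PP(V/R\oplus\CC)$ define divisor classes $D_1,D_2$ on $X$. The class $\delta=D_1-D_2$ lies in $L_X$ and has square $-4$ there. Its orthogonal complement $\Lambda_X$ is isomorphic to $\Lambda_3$.
\end{prop}
\begin{proof}
On $X$ the matrix of sections of $K_X$
\begin{equation*}
\begin{pmatrix}u&v+\omega\\ v-\omega&w\end{pmatrix}
\end{equation*}
has determinant zero, and $\iota$ transposes it. Its entries vanish simultaneously exactly over $S\cap\PP R$. This set consists of the first four nodes of $Y$. They are smooth points of $S$, and $u,v,w$ are local coordinates on $W$ at each of them. So the common zero scheme of the entries consists of eight reduced points of $X$.

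Blow up these points, with exceptional curves $e_1,\dots,e_8$. We obtain a morphism to $\PP^1\times\PP^1$. The pullbacks $F_1,F_2$ of the two rulings are exchanged by $\iota$, and
\begin{equation*}
F_1+F_2=K_X-\sum e_i,\qquad F_1^2=F_2^2=0,\qquad F_1\cdot F_2=(24-8)/2=8 .
\end{equation*}
Each $e_i$ has degree $1$ on one of $F_1,F_2$ and degree $0$ on the other. By symmetry each case occurs four times. The images $D_1,D_2$ of $F_1,F_2$ in $X$ therefore satisfy
\begin{equation*}
D_1+D_2=K_X,\qquad D_1^2=D_2^2=4,\qquad D_1\cdot D_2=8 .
\end{equation*}
So $\delta$ is anti-invariant with self-intersection $-8$. Its square in $L_X$ is $-4$.

Since $\delta=K_X-2D_2$, proposition \ref{proposition: involution} shows that $\delta$ is a characteristic vector of $L_X$. Hence $\Lambda_X$ is even. Moreover $\delta$ is primitive. Otherwise $\delta=2\delta_0$, and $L_X$ would be even and contain the vector $\delta_0$ of square $-1$.

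As $L_X$ is unimodular, the discriminant group of $\Lambda_X$ is cyclic of order $4$. Adjoining its element of order $2$ gives an integral unimodular overlattice of index $2$, of signature $(2,21)$. By the classification of indefinite unimodular lattices, this overlattice is $U^2\oplus E_8(-1)^2\oplus\langle-1\rangle^3$. Its only even sublattice of index $2$ is the sublattice of all vectors of even square, which is $U^2\oplus E_8(-1)^2\oplus A_3(-1)$.
\end{proof}

\section{Period Map for the Double Covers}
\label{section: period map}
Choose a dense Zariski-open subset $\F^\circ\subset\F$ over which the preceding results hold and the pairs $(X,\iota)$ form a smooth projective family. The class $\delta$ is defined up to sign, so the lattices $\Lambda_X$ form a polarized variation of Hodge structure over $\F^\circ$. We obtain the period map
\begin{equation*}
\Prd\colon\F^\circ\longrightarrow\Gamma\bs\D .
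\end{equation*}
It is algebraic by Borel's theorem (\cite{Bor}), applied on a finite \'etale cover of $\F^\circ$ with torsion-free level structure. The differential of a local lift of $\Prd$ is the composite
\begin{equation}
\label{equation: differential}
T\F^\circ\stackrel{\kappa}{\longrightarrow}H^1(X,T_X)^+\stackrel{\mu}{\longrightarrow}H^1(X,\Omega^1_X)^- .
\end{equation}
Here $\kappa$ is the Kodaira--Spencer map, $\mu$ is contraction with $\omega$, and the signs denote eigenspaces of $\iota$. We bound the kernels of the two maps separately.

\subsection{The Kernel of Contraction}
The kernel of $\mu$ is controlled by the tangent planes of $S$ along $Z$. These are also the tangent planes of $Y$, so we can move the computation to $Y$. Let $\cT\subset T_W|_Z$ be the subbundle of rank $2$ whose general fiber is the common tangent plane, and put
\begin{equation*}
\cE=\cT\otimes\Omega^1_Z(-1).
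\end{equation*}
The next lemma handles the nodes of both surfaces.

\begin{lem}
\label{lemma: local}
At a node of $S$ or of $Y$, write the surface as $\CC^2/\pm1$, with $Z$ the image of the line $Z'=\{y=0\}$. The differential of the quotient map identifies the invariant sections of $T_{\CC^2}|_{Z'}\otimes\Omega^1_{Z'}$ with the sections of $\cT\otimes\Omega^1_Z$.
\end{lem}
\begin{proof}
Extend $(x^2,xy,y^2)$ to coordinates $(z_1,z_2,z_3)$ on $W$. Along $Z'$, the vector fields $\partial_x$ and $\partial_y$ map to $2x\,\partial_{z_1}$ and $x\,\partial_{z_2}$. So $\cT$ has basis $\partial_{z_1},\partial_{z_2}$. The invariant sections have basis $\partial_x\otimes dx$, $\partial_y\otimes dx$ over $\CC\{z_1\}$. These map to $\partial_{z_1}\otimes dz_1$ and $\frac12\partial_{z_2}\otimes dz_1$.
\end{proof}

\begin{prop}
\label{proposition: kernel}
The kernel of $\mu$ has dimension at most $1$.
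\end{prop}
\begin{proof}
Contraction with $\omega$ is an isomorphism $T_X(\widetilde Z)\cong\Omega^1_X$. So $\mu$ is induced by the first map of the equivariant exact sequence
\begin{equation*}
0\longrightarrow T_X\longrightarrow T_X(\widetilde Z)\longrightarrow T_X|_{\widetilde Z}\otimes N_{\widetilde Z/X}\longrightarrow0 .
\end{equation*}
Its kernel is a quotient of the space of invariant sections of the last term. By adjunction, $N_{\widetilde Z/X}\cong\Omega^1_{\widetilde Z}\otimes\pi^*\cO(-1)$ equivariantly. The map $\pi$ is \'etale away from the nodes of $S$, and lemma \ref{lemma: local} applies at the nodes. So these invariant sections are the sections of $\cE$, and
\begin{equation*}
\dim\ker\mu\le h^0(Z,\cE).
\end{equation*}

Now we turn to $Y$. Let $\cG$ be the direct image on $Y$ of $T_{Y^\circ}\otimes\cA(-1)$. On $Y^\circ$ we have $\cA\cong\cO(Z)$, and the nowhere vanishing $2$-form gives $\cO(Z)|_Z\cong\Omega^1_Z$. So on $Y^\circ$ there is an exact sequence
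\begin{equation}
\label{equation: sequence on Y}
0\longrightarrow T_Y(-1)\longrightarrow\cG\longrightarrow\cE\longrightarrow0 .
\end{equation}
It extends to an exact sequence on $Y$. To see this, trivialize $\cO(1)$ near a node. The $2$-form lifts to an invariant nowhere vanishing form on $\CC^2$, which gives an equivariant exact sequence
\begin{equation*}
0\longrightarrow T_{\CC^2}\longrightarrow T_{\CC^2}(Z')\longrightarrow T_{\CC^2}|_{Z'}\otimes\Omega^1_{Z'}\longrightarrow0 .
\end{equation*}
The invariant parts of the first two terms are $T_Y(-1)$ and $\cG$, by Hartogs' theorem. The invariant part of the third is $\cE$, by lemma \ref{lemma: local}.

From \eqref{equation: sequence on Y} and proposition \ref{proposition: cohomology}, we conclude that
\begin{equation*}
h^0(Z,\cE)\le h^0(Y,\cG)+h^1(Y,T_Y(-1))=1.\qedhere
\end{equation*}
\end{proof}

\subsection{The Number of Moduli}
Let $G\subset\Or(Q_0)$ be generated by $\Or(B)$, the maps $(p,q)\mapsto(tp,t^{-1}q)$, and the exchange of $p$ and $q$. It has dimension $11$.

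\begin{lem}
\label{lemma: isomorphisms}
The points of $\F^\circ$ whose pair $(X,\iota)$ is isomorphic to a given one lie in a subvariety of dimension at most $12$.
\end{lem}
\begin{proof}
The invariant $2$-forms on $X$ recover $S\subset\PP^5$. The quadrics containing $S$ recover $W$. The anti-invariant form $\omega$ recovers $Z$, and its square $Q_0|_S$ recovers $\fn$ and $Y$. So an isomorphism between the pairs at two points of $\F^\circ$ induces a linear isomorphism $f\colon V\longrightarrow V'$, which carries $S,W,Y,Z$ to the corresponding subvarieties of $\PP V'$. We claim that, up to a scalar, $f$ is the restriction of an element of $G$.

By proposition \ref{proposition: Y}, $Q_0$ is the only member of $\PP\fn$ which is singular at four nodes of $Y$. The conic $\{Q^\tau\}\subset\PP\fn$ is the only conic through the eight members which are singular at the other nodes. The points $Q_1$ and $Q_2$ are those at which the tangent line to this conic passes through $Q_0$. So, after exchanging $p$ and $q$ if necessary, we have $f^*Q_i=c_iQ_i$ for $i=0,1,2$. As the conic is preserved, $c_1c_2=c_0^2$. Rescaling $f$ and composing with a map $(p,q)\mapsto(tp,t^{-1}q)$, we may assume that all $c_i$ equal $1$.

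Now $b_\tau$ and $b_\tau\circ f$ have the same kernel for each $\tau$, namely the vertex of $Q^\tau$. So the two surjections $V\otimes\cO\longrightarrow B\otimes\cO(1)$ as in \eqref{equation: pencil} differ by an automorphism of $B\otimes\cO(1)$, that is, by a constant $f_0\in\mathrm{GL}(B)$. It is orthogonal because $f^*Q^\tau=Q^\tau$. We have $f(p,q)=(f_0p,f_0q)$, which proves the claim.

It remains to see that $V,W,Z,S$ determine the point of $\F^\circ$ up to one parameter. The threefold $W$ determines $a_1$ and $a_2$. By proposition \ref{proposition: critical points}, no nonzero form of bidegree $(1,1)$ vanishes on $\widehat Y$. So $Z$ determines $s$ up to a scalar. Once $s$ is fixed, $S$ determines $C_s+\ell Q_0$ on $W$, and hence $\ell$. The dimension in question is thus at most $\dim G+1=12$.
\end{proof}

\begin{prop}
\label{proposition: Kodaira-Spencer}
At a general point of $\F^\circ$, the map $\kappa$ has rank at least $22$.
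\end{prop}
\begin{proof}
On a dense Zariski-open subset, the spaces $H^1(X,T_X)^+$ form a vector bundle compatible with base change, and $\ker\kappa$ is a subbundle of $T\F^\circ$, of rank $k$ say. A local section of $\ker\kappa$ lifts to an $\iota$-invariant holomorphic vector field on the total space of the family. Its flow preserves the isomorphism class of $(X,\iota)$. Composing the flows of a local frame, we get a $k$-dimensional submanifold on which this class is constant. Lemma \ref{lemma: isomorphisms} gives $k\le12$. So $\kappa$ has rank at least $34-12=22$.
\end{proof}

\subsection{Proof of the Main Theorems}
\begin{proof}[Proof of theorem \ref{theorem: main1}]
Parts (i) and (ii) were proved in section \ref{section: surfaces}. By propositions \ref{proposition: kernel} and \ref{proposition: Kodaira-Spencer}, the differential \eqref{equation: differential} has rank at least $21$ at a general point. Since $\dim\D=21$, the morphism $\Prd$ is dominant.
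\end{proof}

\begin{proof}[Proof of theorem \ref{theorem: main2}]
The variety $\F^\circ$ is rational, so $\Gamma\bs\D$ is unirational by theorem \ref{theorem: main1}. By theorem \ref{theorem: torelli}, so is $\M$. The image of $\Prd$ is constructible and dense, hence contains a dense Zariski-open subset of $\M$. For $(M,h)$ in this subset, $h^\perp$ is Hodge isometric to some $\Lambda_X$.
\end{proof}

\begin{rmk}
The rank of \eqref{equation: differential} cannot exceed $21$. So both propositions \ref{proposition: kernel} and \ref{proposition: Kodaira-Spencer} are sharp at a general point. The pairs $(X,\iota)$ in our family depend on exactly $22$ moduli, and those with a given general period depend on one.
\end{rmk}

\section{Consequences and Related Constructions}
\label{section: related}
We first record that the family carries Hodge structures which the earlier constructions cannot produce.

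\begin{prop}
The monodromy group of the lattices $\Lambda_X$ over $\F^\circ$ has finite index in $\Or(\Lambda_3)$. For $X$ outside a countable union of proper subvarieties, $\Lambda_X\otimes\QQ$ is an irreducible Hodge structure of rank $23$. It is then not a Hodge substructure, even after a Tate twist, of the middle cohomology of a $K3$ surface, a cubic fourfold or a Gushel--Mukai fourfold.
\end{prop}
\begin{proof}
Pass to a torsion-free subgroup of finite index in $\Gamma$, and to a connected finite \'etale cover of $\F^\circ$ over which $\Prd$ lifts. For a dominant morphism of smooth connected varieties, the image of the fundamental group has finite index. This proves the first statement.

By dominance, a very general $\Lambda_X$ contains no nonzero Hodge class. A polarized Hodge structure of $K3$ type with this property is irreducible. The transcendental lattices of the varieties listed have rank at most $22$.
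\end{proof}

The inclusion $A_2\subset A_3$ makes the period domain of cubic fourfolds a hyperplane section of $\D$. So $\D$ contains all the balls and type IV domains of \cite{YZ}. The quotient $\Gamma\bs\D$ is also the member of dimension $21$ in the $D$-tower of Laza and O'Grady (\cite{LO}). The members of dimensions $18$, $19$ and $20$ are parametrized by hyperelliptic quartic surfaces, quartic surfaces and double EPW sextics. Theorem \ref{theorem: main1} adds the next term to this list.

Since $E''=2(H-\psi^*\cO(1))$, the eight nodes of $Y$ on $\Sigma$ form an even set. So $Y$ is a special $K3$ surface of degree $8$ with an even set of nodes; see \cite{GS} for projective models of such surfaces. The additional condition here is that the net contains a quadric of rank $3$. This quadric produces the class $\delta$, and also the single relation in the proof of proposition \ref{proposition: cohomology}.

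For symmetric cubic fourfolds, the results of \cite{YZ} describe the image of the period map and identify the natural compactifications. We have no analogue of these results. In particular, we do not know whether the one-dimensional family of pairs $(X,\iota)$ with a given general period is irreducible, nor which Heegner divisors meet the image of $\Prd$.

\begin{appendices}
\section{Involutions with Isolated Fixed Points}
\label{section: appendix}
The following facts are standard. Part (i) is an instance of Smith theory on four-manifolds, compare \cite{Edm}. The parity argument in part (ii) goes back to Arnold (\cite{Arn}). We include proofs because we do not assume that $X$ is simply connected.

\begin{prop}
\label{proposition: involution}
Let $X$ be a smooth connected projective surface with $H^1(X,\FF_2)=0$. Let $\iota$ be an involution of $X$ with exactly $k$ fixed points, where $0<k<\infty$. Put $\mathsf H=H^2(X,\ZZ)/\mathrm{torsion}$, and let $L$ be its anti-invariant part with one half of the intersection form.
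\begin{enumerate}[(i)]
\item We have $L=(1-\iota)\mathsf H$. This is an integral unimodular lattice of rank $(b_2(X)-k+2)/2$.
\item If $\delta\in L$ is congruent to $K_X$ modulo $2\mathsf H$, then $\delta$ is a characteristic vector of $L$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) As a $\ZZ[\iota]$-module, $\mathsf H$ is a direct sum of $a$ trivial modules, $b$ sign modules and some free modules. The Lefschetz formula gives $k=2+a-b$, which proves the formula for the rank.

The cohomology of $X$ has no $2$-torsion, so $H^2(X,\FF_2)=\mathsf H/2\mathsf H$. The spectral sequence
\begin{equation*}
H^i(\langle\iota\rangle,H^j(X,\FF_2))\Longrightarrow H^{i+j}_{\langle\iota\rangle}(X,\FF_2)
\end{equation*}
has only the rows $j=0,2,4$. Restriction to a fixed point shows that no differential enters the row $j=0$. The equivariant class of a fixed point lifts the generator of $H^4(X,\FF_2)$, so no differential leaves the row $j=4$. The spectral sequence therefore degenerates. In each degree above $4$, the equivariant cohomology has dimension $2+a+b$. By localization to the fixed set, this dimension equals $k$. Hence $b=0$, which means that $L=(1-\iota)\mathsf H$.

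For $x\in\mathsf H$ and $y\in L$, we have
\begin{equation}
\label{equation: half}
\tfrac12\,(x-\iota x)\cdot y=x\cdot y .
\end{equation}
So $L$ is integral. Since $\mathsf H$ is unimodular and $L$ is primitive in it, every linear form $L\longrightarrow\ZZ$ is $y\mapsto x\cdot y$ for some $x\in\mathsf H$. By \eqref{equation: half}, $L$ is unimodular.

(ii) We first show that $x\cdot\iota x$ is even for all $x\in\mathsf H$. Represent $x$ by a smooth map $f$ from a closed oriented real surface to the complement of the fixed points. We can arrange that its composite with the quotient map is an immersion with only transversal double points. Then $x\cdot\iota x$ is congruent modulo $2$ to the number of pairs $(m,m')$ with $f(m)=\iota f(m')$. Exchanging $m$ and $m'$ acts freely on these pairs, so their number is even.

Now let $y=x-\iota x\in L$. Its square in $L$ is
\begin{equation*}
x\cdot x-x\cdot\iota x\equiv x\cdot K_X\equiv x\cdot\delta\pmod2 .
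\end{equation*}
By \eqref{equation: half}, $x\cdot\delta$ is the product of $y$ and $\delta$ in $L$.
\end{proof}
\end{appendices}

\end{document}
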